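\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{microtype}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\newtheorem*{corollaryC}{Corollary C}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\HH}{\mathbb H}
\newcommand{\ImH}{\operatorname{Im}\mathbb H}
\newcommand{\Hess}{\operatorname{Hess}}
\newcommand{\K}{\mathcal K}
\newcommand{\Q}{\mathcal Q}

\title[Positive curvature on exotic spheres without gluing]
{Positive sectional curvature on exotic \(8\)- and \(10\)-spheres without gluing}
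\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Galaz-Garc\'ia's theorem that the exotic \(8\)-sphere and the homotopy \(10\)-spheres of order three carry metrics of positive sectional curvature. These manifolds are quotients of principal \(S^3\)-bundles over spheres. We realise the base as an explicit convex hypersurface in Euclidean space and use one connection metric on the whole bundle, with fibre radius an affine function of the height. A Cheeger deformation of the quotient metric is then positively curved. The argument needs no gluing theorem and applies to every star bundle.
\end{abstract}
\maketitle

\section{Introduction and results}

The study of sectional curvature on exotic spheres goes back to the nonnegatively curved \(7\)-sphere of Gromoll and Meyer \cite{GM}. Nonnegative curvature was extended to the Milnor spheres by Grove and Ziller \cite{GZ}, and to all homotopy \(7\)-spheres by Goette, Kerin and Shankar \cite{GKS}. In 2026, He, Liu and Yau \cite{HLY} obtained positive curvature on all homotopy \(7\)-spheres. They build two positively curved disks with compatible boundaries and join them by a theorem of Reiser and Wraith \cite{RW}.

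Deng, Hu and Zhang \cite{DHZ} carried out this construction for arbitrary orthogonal representations of \(S^3\). Galaz-Garc\'ia \cite{GG} applied it to Speran\c ca's models \cite{Sp} of exotic spheres in dimensions eight and ten, and later in infinitely many dimensions \cite{GG2}. Liu, Liu and Yau \cite{LLY} refined it to give strongly positive curvature. All of these results rely on the two-disk construction.

We give a different proof of the main results of \cite{GG}. Recall that the groups of oriented homotopy spheres in the relevant dimensions are \(\Theta_8\cong\mathbb Z/2\) and \(\Theta_{10}\cong\mathbb Z/6\) \cite{KM}.

\begin{theoremA}
There is a smooth metric of strictly positive sectional curvature on the exotic \(8\)-sphere.
\end{theoremA}

\begin{theoremB}
Each of the two elements of order three in \(\Theta_{10}\) carries a smooth metric of strictly positive sectional curvature.
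\end{theoremB}

\begin{corollaryC}
All homotopy \(8\)-spheres carry positive sectional curvature. For a homotopy \(10\)-sphere, the existence of a metric of positive sectional curvature is equivalent to the existence of one of positive scalar curvature.
\end{corollaryC}

Speran\c ca presents each of these exotic spheres as the quotient of a principal \(S^3\)-bundle \(E\to S^n\) by a second free action, the star action. Our proof has two steps. First, the principal action descends to the quotient, and a Cheeger deformation along it takes care of every plane that contains no nonzero vector orthogonal to the orbit. The remaining planes involve only three components of the curvature tensor of a connection metric. Second, we take as base the convex hypersurface
\[
\tfrac12|x|^2+f(z)=2,\qquad (x,z)\in\R^n\oplus\R,
\]
and let the fibre radius be an affine function of \(z\). The curvature of the base and the Hessian of the radius are then both expressed through the second fundamental form, and their combined contribution factorises. Positivity can be read off from the resulting formula \eqref{eq:factor}.

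This replaces the estimate for arbitrary planes of a connection metric \cite[Proposition~3.1]{HLY}, the doubly warped disk, the computation of the attaching map, the boundary comparison and the gluing theorem. The only curvature results we quote are the Gauss equation and O'Neill's formula. The topological input is the same as in \cite{GG}.

Section~\ref{sec:star} constructs the connection, and Section~\ref{sec:criterion} reduces positive curvature to one inequality. Section~\ref{sec:construction} verifies that inequality for every star bundle. The results above are deduced in Section~\ref{sec:spheres}.

\subsection*{Acknowledgment of sources}
The underlying geometric mechanism is due to He, Liu and Yau \cite{HLY}. It consists in using short fibres whose radius is concave where the connection is curved, and a long thin base where it is flat, and in bounding the fibre component of a vector orthogonal to the star orbits by its base component. Limiting forms of the curvature for short fibres appear in \cite[Lemma~4.2]{DHZ} and \cite[\S2.3]{LLY}, and for constant radius in the criterion of Chaves, Derdzi\'nski and Rigas \cite{CDR}. Lemma~\ref{lem:cheeger} is a known consequence of the work of Cheeger \cite{Ch} and M\"uter (see \cite{Zi}); a sharper criterion is given in \cite[Lemma~3.1]{PQ}. The averaging and radial transport in Lemma~\ref{lem:connection} are used in \cite{Sp} and \cite[Proposition~3.1]{GG}. Our contribution is to apply the Cheeger reduction to star quotients and to solve the reduced problem globally with a convex hypersurface and its height function.

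\section{Star bundles and invariant connections}\label{sec:star}

We regard \(S^3\) as the unit quaternions, with its round metric \(h_{S^3}\) of curvature one. Its Lie algebra \(\ImH\) has the Euclidean inner product. The following terminology comes from \cite{GG}.

\begin{definition}
Let \(V\) be a Euclidean space of dimension \(n\ge2\), and let \(\rho\colon S^3\to\mathrm O(V)\) be a representation. Let \(S^3\) act on \(V\oplus\R\), and on its unit sphere \(S^n\), by \(q(x,z)=(\rho(q)x,z)\). A \emph{star bundle} is a principal right \(S^3\)-bundle \(\pi\colon E\to S^n\) with a smooth free left \(S^3\)-action \(\star\) that commutes with the principal action and covers this action on \(S^n\). The closed manifold \(E/S^3_\star\) is its \emph{star quotient}.
\end{definition}

For \(\xi\in\ImH\), we write \(\xi^\#\) for the vector field generated by a right action, such as the principal action, and \(\xi^\star\) for the field generated by the star action.

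\begin{lemma}\label{lem:connection}
Every star bundle has a star-invariant principal connection \(\omega\) with the following properties over \(\{z<1/3\}\):
\begin{enumerate}
\item \(\omega\) is flat;
\item at each point, \(\eta\mapsto\omega(\eta^\star)\) is a linear isometry of \(\ImH\).
\end{enumerate}
\end{lemma}

\begin{proof}
Averaging any connection over the star action gives an invariant connection \(\omega_0\). Put \(o=(0,-1)\) and \(U=S^n\setminus\{-o\}\). Let
\[
\tau\colon\pi^{-1}(U)\longrightarrow E_o
\]
be \(\omega_0\)-parallel transport along the minimising round geodesics to \(o\). This map is smooth. It commutes with both actions, because both preserve the horizontal distribution of \(\omega_0\), and the action on the base fixes \(o\) and permutes these geodesics.

Identify \(E_o\) with \(S^3\) so that the principal action is right multiplication. The star action on \(E_o\) commutes with it, so \(q\star u=\phi(q)u\) for a homomorphism \(\phi\colon S^3\to S^3\). Freeness makes \(\phi\) injective. Hence \(\phi_*\) is an automorphism of the Lie algebra \(\ImH\); it preserves the Killing form and is therefore an isometry. Now \(\omega_1=\tau^{-1}d\tau\) is a flat star-invariant connection over \(U\), and
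\[
\omega_1(\eta^\star)=\tau^{-1}\phi_*(\eta)\,\tau .
\]
Take \(\omega=\chi(z)\omega_0+(1-\chi(z))\omega_1\), where \(\chi\) is smooth, equal to \(0\) for \(z\le1/3\) and equal to \(1\) for \(z\ge2/3\).
\end{proof}

\section{A curvature criterion for star quotients}\label{sec:criterion}

Our conventions are \(R(X,Y)=[\nabla_X,\nabla_Y]-\nabla_{[X,Y]}\) and
\[
\K(X,Y)=\langle R(Y,X)X,Y\rangle ,
\]
so that \(\K\) is the unnormalised sectional curvature. For a Riemannian submersion, O'Neill's formula \cite{ON} says that \(\K\) on the base exceeds \(\K\) on the horizontal lifts \(X,Y\) by \(\frac34|[X,Y]^{\mathrm{vert}}|^2\).

\subsection{Cheeger deformation}

The first lemma identifies the planes that have to be checked. It makes no assumption on the other planes or on the isotropy groups.

\begin{lemma}\label{lem:cheeger}
Let \(S^3\) act isometrically from the right on a closed Riemannian manifold \((M,g)\). Suppose that every tangent plane containing a nonzero vector orthogonal to the orbit has positive curvature. Then \(M\) has a metric of positive sectional curvature.
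\end{lemma}

\begin{proof}
Define \(\mu\colon TM\to\ImH\) by \(\langle\mu(v),\xi\rangle=g(v,\xi^\#)\). For \(t>0\), give \(M\times S^3\) the metric \(g+t^{-1}h_{S^3}\). The diagonal right action is free and isometric, with quotient map \((p,u)\mapsto pu^{-1}\), and so induces a metric \(g_t\) on \(M\). The horizontal vectors at \((p,1)\) are the vectors \((v,-t\mu(v))\) with \(v\in T_pM\). On a pair of them, the product metric has unnormalised curvature
\[
k_t(v,w)=\K_g(v,w)+t^3|\mu(v)\wedge\mu(w)|^2 .
\]
Consider the open sets \(\{k_t>0\}\) in the compact space of \(g\)-orthonormal pairs \((v,w)\). They increase with \(t\). They also cover the space: if \(\mu(v)\wedge\mu(w)=0\), then the span of \(v,w\) contains a nonzero vector of \(\ker\mu\), and so \(\K_g(v,w)>0\). Hence one of these sets is the whole space. For that \(t\), O'Neill's formula shows that \(g_t\) has positive curvature.
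\end{proof}

\subsection{Connection metrics}

Let \(\pi\colon E\to(B,g_B)\) be a principal \(S^3\)-bundle with a connection \(\omega\), and let \(r\) be a positive function on \(B\). We consider the metric
\begin{equation}\label{eq:G}
G=\pi^*g_B+r^2\langle\omega,\omega\rangle .
\end{equation}
Vectors and vector fields \(X,Y,Z\) on \(B\) are identified with their \(\omega\)-horizontal lifts. The curvature of \(\omega\) and its covariant derivative are the \(\ImH\)-valued tensors
\begin{align*}
\Omega(X,Y)&=-\omega([X,Y]),\\
(D_X\Omega)(Y,Z)&=X\bigl(\Omega(Y,Z)\bigr)-\Omega(\nabla^B_XY,Z)-\Omega(Y,\nabla^B_XZ)
\end{align*}
on the horizontal distribution. Define a horizontal vector \(\Omega_\xi X\) by \(\langle\Omega_\xi X,Y\rangle=\langle\Omega(X,Y),\xi\rangle\). None of these tensors depends on \(r\). The next formula is standard (compare \cite[\S4.1]{DHZ}); we include its proof.

\begin{lemma}\label{lem:curvature}
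For horizontal \(X,Y\) at \(p\in E\) and \(\xi\in\ImH\),
\begin{equation}\label{eq:curvature}
\begin{aligned}
\K_G(X,Y+r^{-2}\xi^\#)={}&\K_B(X,Y)-\langle(D_X\Omega)(X,Y),\xi\rangle
-\frac{\Hess r(X,X)}{r^3}\,|\xi|^2\\
&+\frac14|\Omega_\xi X|^2-\frac34r^2|\Omega(X,Y)|^2
-3\,\frac{Xr}{r}\,\langle\Omega(X,Y),\xi\rangle .
\end{aligned}
\end{equation}
\end{lemma}

\begin{proof}
Horizontal lifts commute with \(\xi^\#\), and Koszul's formula gives
\begin{equation}\label{eq:koszul}
\nabla_XY=\nabla^B_XY-\tfrac12\Omega(X,Y)^\#,
\qquad
\nabla_X\xi^\#=\nabla_{\xi^\#}X=\frac{Xr}{r}\,\xi^\#+\frac{r^2}{2}\,\Omega_\xi X .
\end{equation}
Extend \(X,Y\) to fields on \(B\) whose covariant derivatives vanish at \(\pi(p)\). At \(p\) we then have \([Y,X]=\Omega(X,Y)^\#\), and \eqref{eq:koszul} yields
\begin{gather*}
\omega(\nabla_Y\nabla_XX)=0,
\qquad
\omega(\nabla_{[Y,X]}X)=\frac{Xr}{r}\,\Omega(X,Y),\\
\omega(\nabla_X\nabla_YX)=\frac12(D_X\Omega)(X,Y)+\frac{Xr}{2r}\,\Omega(X,Y).
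\end{gather*}
Therefore
\begin{equation}\label{eq:cross}
2\,G\bigl(R(Y,X)X,r^{-2}\xi^\#\bigr)
=-\Bigl\langle(D_X\Omega)(X,Y)+3\,\frac{Xr}{r}\,\Omega(X,Y),\ \xi\Bigr\rangle .
\end{equation}
By \eqref{eq:koszul} we also have \(\nabla_{\xi^\#}\nabla_XX=0\) at \(p\), so
\begin{equation}\label{eq:mixed}
\begin{aligned}
\K_G(X,\xi^\#)&=-G(\nabla_X\nabla_X\xi^\#,\xi^\#)
=|\nabla_X\xi^\#|_G^2-\tfrac12XX(r^2)\,|\xi|^2\\
&=\tfrac14r^4|\Omega_\xi X|^2-r\Hess r(X,X)\,|\xi|^2 .
\end{aligned}
\end{equation}
Finally, \(\K_G(X,Y)=\K_B(X,Y)-\frac34r^2|\Omega(X,Y)|^2\) by O'Neill's formula. Adding \eqref{eq:cross} and \(r^{-4}\) times \eqref{eq:mixed} to this gives \eqref{eq:curvature}.
\end{proof}

\subsection{The criterion}

Now let \(E\) be a star bundle with base \(B\). Fix a star-invariant connection \(\omega\), an invariant metric \(g_B\) on \(B\), not necessarily round, and an invariant smooth function \(\varphi\) on \(B\). Write \(\eta_B=d\pi(\eta^\star)\). We call a triple \((X,Y,\xi)\) at \(p\in E\) \emph{admissible} if \(X\) and \(Y+\xi^\#\) are linearly independent and
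\begin{equation}\label{eq:admissible}
\langle X,\eta_B\rangle=0,
\qquad
\langle Y,\eta_B\rangle+\langle\xi,\omega(\eta^\star)\rangle=0
\qquad\text{for all }\eta\in\ImH .
\end{equation}
These equations say that \(X\) and \(Y+r^{-2}\xi^\#\) are \(G\)-orthogonal to the star orbit. The factor \(r^{-2}\) is chosen so that they do not involve \(r\).

\begin{proposition}\label{prop:criterion}
Suppose that
\[
\Q(X,Y,\xi):=\K_B(X,Y)-\langle(D_X\Omega)(X,Y),\xi\rangle-\Hess\varphi(X,X)\,|\xi|^2
\]
is positive on all admissible triples. Then \(E/S^3_\star\) has a metric of positive sectional curvature.
\end{proposition}

\begin{proof}
For small \(\varepsilon>0\), put \(r=\varepsilon+\varepsilon^3\varphi\) in \eqref{eq:G}. Both actions preserve \(G\). As \(\varepsilon\to0\),
\[
r\to0,\qquad r^{-1}dr\to0,\qquad r^{-3}\Hess r\to\Hess\varphi
\]
uniformly on \(B\). The admissible triples with
\[
|X|=1,\qquad\langle X,Y\rangle=0,\qquad|Y|^2+|\xi|^2=1
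\]
form a compact set that is independent of \(\varepsilon\). On this set, \eqref{eq:curvature} converges uniformly to the positive function \(\Q+\frac14|\Omega_\xi X|^2\). Fix \(\varepsilon\) so small that \eqref{eq:curvature} is positive there.

Give \(M=E/S^3_\star\) the quotient metric. The principal action descends to an isometric action on \(M\). Consider a plane in \(TM\) containing a unit vector \(v\) orthogonal to the orbit of this action, and lift the plane orthogonally to the star orbit. The lift \(X\) of \(v\) satisfies \(G(X,\eta^\#)=\langle v,\eta^\#\rangle=0\) for all \(\eta\), so it is \(\omega\)-horizontal. The lifted plane is therefore spanned by \(X\) and \(Y+r^{-2}\xi^\#\) for a triple in our compact set, and has positive curvature. By O'Neill's formula, so does the original plane. Now apply Lemma~\ref{lem:cheeger}.
\end{proof}

\section{The construction over a convex hypersurface}\label{sec:construction}

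In this section we choose \(g_B\) and \(\varphi\), and obtain the following theorem. It was deduced from \cite{DHZ} and \cite{RW} in \cite[Remark~4.4]{GG}.

\begin{theorem}\label{thm:general}
The star quotient of every star bundle carries a smooth metric of strictly positive sectional curvature.
\end{theorem}

\subsection{The base}

Fix a smooth convex function \(\beta\colon\R\to[0,\infty)\) with \(\beta=0\) on \([0,\infty)\) and \(\beta'=-1\) on \((-\infty,-1]\). For \(\delta>0\), put
\[
f(z)=e^z+\delta\beta(z),
\qquad
\Phi(x,z)=\tfrac12|x|^2+f(z),
\qquad
B_\delta=\{\Phi=2\}\subset V\oplus\R .
\]
The function \(\Phi\) is invariant, tends to infinity at infinity, and has positive definite Euclidean Hessian
\[
H=|dx|^2+f''(z)\,dz^2 .
\]
Since \(\Phi(0,0)=1\), each ray from the origin meets \(B_\delta\) exactly once, and transversally. Radial projection is thus an equivariant diffeomorphism \(B_\delta\to S^n\) that preserves the sign of \(z\). We use it to regard a star bundle as a bundle over \(B=B_\delta\), and let \(g_B\) be the induced Euclidean metric.

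The cap \(B_\delta\cap\{z>0\}\) and its projection to \(S^n\) do not depend on \(\delta\). Decreasing \(\delta\) only lengthens the rest of \(B_\delta\). Everywhere on \(B_\delta\) we have
\begin{equation}\label{eq:everywhere}
|x|\le2,\qquad f'(z)\ge-\delta .
\end{equation}
Put \(N=|\nabla\Phi|\). On the cap we have \(1<e^z\le2\), and hence
\begin{equation}\label{eq:cap}
H\ge g_B,\qquad f'(z)\ge1,\qquad N^2=4-2e^z+e^{2z}\le4 .
\end{equation}

The second fundamental form of \(B\) is \(H/N\); that is, a geodesic of \(B\) with velocity \(X\) has Euclidean acceleration \(-H(X,X)\nabla\Phi/N^2\). The \(z\)-component of this vector and the Gauss equation give
\begin{equation}\label{eq:gauss}
\Hess z(X,X)=-\frac{f'(z)\,H(X,X)}{N^2},
\qquad
\K_B(X,Y)=\frac{H(X,X)H(Y,Y)-H(X,Y)^2}{N^2}.
\end{equation}

\subsection{Proof of Theorem~\ref{thm:general}}

Let \(\omega\) be the connection of Lemma~\ref{lem:connection}. Choose \(C\ge0\) and \(k>0\) with
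\[
|(D_X\Omega)(X,Y)|\le C|X|^2|Y|\quad\text{over the cap},
\qquad
|\rho_*(\eta)x|\le k|\eta||x|\quad(\eta\in\ImH,\ x\in V).
\]
The constant \(C\) exists by compactness. It is independent of \(\delta\), because the metric and the connection over the cap are. We may therefore set
\[
A=4C^2+1,\qquad\delta=\frac1{8k^2A},\qquad\varphi=Az .
\]

By Proposition~\ref{prop:criterion}, it suffices to show that \(\Q>0\) on every admissible triple \((X,Y,\xi)\). For such a triple, \(X\ne0\) and \((Y,\xi)\ne(0,0)\). Adding a multiple of \(X\) to \(Y\) changes neither admissibility nor \(\Q\), so we may assume that \(H(X,Y)=0\). Then \eqref{eq:gauss} gives
\begin{equation}\label{eq:factor}
\Q=\frac{H(X,X)}{N^2}\Bigl(H(Y,Y)+Af'(z)|\xi|^2\Bigr)-\langle(D_X\Omega)(X,Y),\xi\rangle .
\end{equation}

\emph{Case 1: \(z>0\).} By \eqref{eq:cap} and the choice of \(A\),
\[
\Q\ge\frac{|X|^2}{4}\Bigl(|Y|^2+A|\xi|^2-4C|Y||\xi|\Bigr)
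=\frac{|X|^2}{4}\Bigl(\bigl(|Y|-2C|\xi|\bigr)^2+|\xi|^2\Bigr)>0 .
\]

\emph{Case 2: \(z\le0\).} By Lemma~\ref{lem:connection}, we have \(D\Omega=0\), and there is an \(\eta\) with \(\omega(\eta^\star)=\xi\) and \(|\eta|=|\xi|\). Since \(\eta_B=(\rho_*(\eta)x,0)\), it follows from \eqref{eq:admissible} and \eqref{eq:everywhere} that
\[
|\xi|^2=-\langle Y,\eta_B\rangle\le2k\,|\xi|\,|dx(Y)| .
\]
Thus \(|\xi|^2\le4k^2H(Y,Y)\), and in particular \(Y\ne0\). Using \(f'\ge-\delta\) in \eqref{eq:factor}, we obtain
\[
\Q\ge\frac{H(X,X)H(Y,Y)}{N^2}\,\bigl(1-4k^2A\delta\bigr)
=\frac{H(X,X)H(Y,Y)}{2N^2}>0 .
\]
This proves the theorem.\qed

\section{The exotic spheres as star quotients}\label{sec:spheres}

\subsection{Speran\c ca's bundles}

By pulling back the Gromoll--Meyer bundle \(\mathrm{Sp}(2)\to S^7\) along equivariant maps, Speran\c ca \cite[\S2]{Sp} constructs principal \(S^3\)-bundles
\[
E^{11}\to S^8\subset\R\oplus\HH\oplus\HH,
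\qquad
E^{13}\to S^{10}\subset\ImH\oplus\HH\oplus\HH .
\]
Each has a free action \(\star\) that commutes with the principal action. The induced actions on the bases are
\[
q(\lambda,x,w)=(\lambda,qx,qw\bar q),
\qquad
q(p,w,x)=(p,qw,qx\bar q).
\]
They are orthogonal and fix the unit vectors \((1,0,0)\) and \((0,0,1)\), respectively. With this vector spanning the \(z\)-axis, each bundle is a star bundle.

\begin{theorem}[{Speran\c ca \cite[Theorem~1]{Sp}}]\label{thm:speranca}
The manifold \(E^{11}/S^3_\star\) is diffeomorphic to the exotic \(8\)-sphere, and \(E^{13}/S^3_\star\) is diffeomorphic to a generator of the subgroup of order three in \(\Theta_{10}\).
\end{theorem}

\subsection{Proofs of the main results}

\begin{proof}[Proof of Theorems A and B]
Theorem~\ref{thm:general} gives positively curved metrics on the two manifolds in Theorem~\ref{thm:speranca}. The two elements of order three in \(\Theta_{10}\) are mutually inverse, so they are the same manifold with opposite orientations.
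\end{proof}

\begin{proof}[Proof of Corollary C]
We argue as in \cite{GG}. A homotopy \(8\)-sphere is either standard or covered by Theorem~A. In dimension ten, the \(\alpha\)-invariant is a surjective homomorphism \(\Theta_{10}\to\mathbb Z/2\) that vanishes on spheres of positive scalar curvature \cite{Hi}. Such a sphere is therefore standard or of order three, and has positive sectional curvature by the round metric or by Theorem~B. The converse is immediate.
\end{proof}

\begin{remark}
The bundles of Dur\'an, P\"uttmann and Rigas \cite{DPR} are star bundles over \(S^7\) whose quotients exhaust \(\Theta_7\). Theorem~\ref{thm:general} therefore also reproves the existence theorem of \cite{HLY}. We make no claim about the strongly positive curvature of \cite{LLY} or the explicit lower bounds of \cite{DHZ}.
\end{remark}

\end{document}
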